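\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{cmll}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ok}{\checkmark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\emb}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\denot}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\operatorname{#1}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
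\newcommand{\pr}{\mathrm{pr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}

\title{Extensional Semantics of Higher-Order Probabilistic Programs, Without the Non-Effective Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We build an extensional model of classical linear logic for continuous probabilities in which the maps between spaces of measures are exactly those that programs compute. Like Geoffroy's convex quasi-Borel spaces, it has integrals, a free exponential, power series and least fixed points. It also has recursive types, and its maps are computed by sequential machines at all types. We give up closure under bounded sums, and we prove that this cannot be avoided: there is a polynomial $f$ in two measures such that $\lambda f$ is computed by a program for all $\lambda<1$, while $f$ is not.
\end{abstract}

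\section{Introduction}

Since Kozen's work \cite{kozen}, the extensional meaning of a first-order probabilistic program has been the map that sends the laws of its inputs to the law of its output. When inputs can be sampled repeatedly, this map is a power series. However, a power series can take its values among probabilities without being \emph{effective}, that is, without coming from a program. Take a random bit that is $0$ with probability $p_0$, is $1$ with probability $p_1$, and diverges otherwise. Sampling it twice and accepting when the results differ gives the map $2p_0p_1$. The map $4p_0p_1$ is still bounded by $1$, but a program for it would have to accept the sequences $01$ and $10$ with probabilities that add up to $4$.

Probabilistic coherence spaces \cite{pcoh} contain this map, and so do their continuous counterparts. Among these, Geoffroy's \emph{convex quasi-Borel spaces} \cite{geoffroy} form an extensional model of classical linear logic with a free exponential, in which linear maps commute with integrals, non-linear maps are power series, and the least fixed point operator is itself a map of the model. Geoffroy asks how the non-effective maps between data types could be removed, and suggests trying a non-free exponential. The later \emph{integrable cones} \cite{icones}, whose exponential has recently been shown to be free \cite{gtw}, extend probabilistic coherence spaces conservatively, so they contain the same unwanted maps.

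The deterministic version of the problem has well-known solutions: hypercoherences \cite{hypercoh} and sequentially realisable functionals \cite{oosten,longley} are extensional, and sequential at first order. For continuous probabilities, there are models based on games \cite{paquet}, on Mealy machines \cite{dlh} and on realisability over Markov processes \cite{seiller}. They stay close to execution, but their morphisms are not functions.

In this paper we solve Geoffroy's problem, with a model that we call \emph{effective spaces}. It has the following properties.
\begin{itemize}
\item It is an extensional model of classical linear logic, compatible with integration, and its exponential is still free (Proposition \ref{prop:integral} and Theorems \ref{thm:star}, \ref{thm:free} and \ref{thm:unique}).
\item Its non-linear maps, called \emph{analytic}, are power series. Their coefficients are maps of the model, without the scaling factors needed in \cite{geoffroy} (Theorem \ref{thm:series}).
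\item It has an analytic least fixed point operator, and recursive types for all the connectives (Theorems \ref{thm:fix} and \ref{thm:rec}).
\item The analytic maps from $S(\R)^k$ to $S(\R)$, where $S$ stands for sub-probability measures, are \emph{exactly} the denotations of the programs of \cite{geoffroy} (Theorem \ref{thm:main}).
\end{itemize}

One axiom of convex quasi-Borel spaces is missing: a sum that is bounded by $1$ under all tests need not exist. We prove that every solution has to drop it. Effective maps are not closed under increasing limits, even along a ray (Theorem \ref{thm:obstruction}). Thus no change of exponential or of tests can solve the problem within convex quasi-Borel spaces, and neither can a model based on complete cones or on pointwise suprema of chains.

A type will be a partial equivalence relation on processes, as in Abramsky's process realisability \cite{abramsky}, that is closed under a double orthogonal, as in ludics \cite{ludics}. The idea of keeping only the extensional strategies comes from the deterministic case \cite{oosten,longley,mellies05}. What makes these ingredients work here is a rule saying that a computation succeeds only once all the dialogues it has opened are closed. This lets a machine exchange the roles of a program and of its context, which gives an involutive negation. It also lets a machine count the uses of an input, which gives power series.

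We first define effective maps and prove the obstruction. We then introduce effective spaces, followed by the multiplicative and additive connectives, power series, the exponential, analytic maps, fixed points and recursive types. We finish with the programming language.

A word on scope is in order. As in \cite{geoffroy}, programs may use any Borel kernel as a primitive, so effectivity concerns the way inputs are accessed, rather than Turing computability. Our data types are the spaces of measures on standard Borel spaces, whereas \cite{geoffroy} allows any quasi-Borel space. At higher types and at lazy sum types, all our maps are computed by machines, but some are not definable in the purely functional language. Remark \ref{rem:sharp} shows that this is forced by the presence of the coefficients of power series.

\section{Preliminaries on effective maps}

A \emph{quasi-Borel space} (QBS) \cite{qbs} is a set $A$ with a set of \emph{paths} $\R\to A$ that contains the constants and is closed under Borel reparametrisation and countable Borel case distinction. A map is \emph{measurable} if it preserves paths. We write $S(A)$ for the QBS of sub-probability measures on $A$. Each path in $S(A)$ is the image of a probability kernel $(\kappa_r)_{r\in\R}$ on $\R$ under a single measurable map $\R\to A\amalg\{*\}$, the mass at $*$ being discarded \cite[Section II]{geoffroy}.

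A \emph{convex QBS} \cite{geoffroy} consists of a QBS of points and a QBS of tests, with a measurable pairing $(\eta,x)\mapsto\eta x\in[0,1]$ under which each separates the other. Both sides have a measurable operation of integration against sub-probability measures. Both also have measurable \emph{bounded sums}: on the side of points, $\sum_n x_n$ exists whenever $\sum_n\eta x_n\le1$ for all $\eta$.

We regard standard Borel spaces as Borel subsets of $\R$. A \emph{seed} is an infinite sequence of fair bits; it can be split into countably many independent seeds. By the randomisation lemma \cite[Lemma 3.22]{kallenberg}, for each probability kernel $\kappa$ between standard Borel spaces, some Borel function of $r$ and a seed has law $\kappa_r$ for all $r$. We will often \emph{compare coefficients}: two power series in $r_1,\ldots,r_n$ with non-negative coefficients that converge and agree for $r_i\ge0$, $\sum_i r_i\le1$ are identical.

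\begin{definition}
Let $A_1,\ldots,A_k,B$ be standard Borel spaces. A \emph{sampler} is a Borel map that sends a seed and the list of the values drawn so far to one of the actions ``draw $i$'' ($1\le i\le k$), ``return $b$'' ($b\in B$) and ``fail''. It is run on $\mu_1\in S(A_1),\ldots,\mu_k\in S(A_k)$ by answering each ``draw $i$'' with an independent sample of $\mu_i$, the missing mass counting as failure. It \emph{computes} the map that sends $(\mu_1,\ldots,\mu_k)$ to the law in $S(B)$ of the returned value. A map is \emph{effective} if some sampler computes it.
\end{definition}

Theorem \ref{thm:main} will show that these are the maps denoted by programs. Let $w$ be a word over the disjoint union of the $A_i$, and consider the seeds for which the sampler, when fed the letters of $w$, draws each of them from the appropriate input and then returns. Let $s(w)\in S(B)$ be the law of the returned value on this set of seeds. The computed map is
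\begin{equation}\label{eq:sampler}
\sum_{n\in\N}\int s(w)\,(\mu_1+\cdots+\mu_k)^{\otimes n}(\dd w),
\end{equation}
where the sum of measures is taken on the disjoint union. On measures supported by a given finite set, this is a power series in the weights of the points. The coefficient of a monomial is the sum of $s(w)$ over its distinct orderings $w$.

\section{An obstruction}

We identify $[0,1]$ with the sub-probability measures on a point. The next proof adapts the classical Baire category argument showing that no Borel finitely additive probability on $\N$ vanishes on singletons.

\begin{theorem}\label{thm:obstruction}
There is a polynomial map $f:S(\R)^2\to[0,1]$ of degree $4$ such that $\lambda f$ is effective for all $\lambda\in[0,1)$, but $f$ is not effective.
\end{theorem}

\begin{proof}
Let $V$ be the Cantor space of subsets of $\N$. We replace $\R$ with the isomorphic Borel space $A=V\amalg\{*,o\}$. Let $I\subseteq V^2$ be the diagonal. Let $P\subseteq V^2$ consist of the pairs of distinct sets whose union misses at most one integer, and $T\subseteq V^3$ of the triples of distinct, pairwise disjoint sets. Writing $\mu_a$ for $\mu(\{a\})$, we let
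\begin{align*}
f(\mu,\nu)={}&\mu_*+\mu(A\setminus\{*\})\,\nu_*+\tfrac12\,\mu_o\,\nu^{\otimes2}(P)\\
&+(\mu_o+\nu_o)\,(\mu\otimes\nu)(I)+\tfrac23\,\nu_o\,\mu^{\otimes3}(T).
\end{align*}
The monomials of $f$ and their coefficients $c$ are:
\[
\begin{array}{lll}
\mu_* & & c=1,\\
\mu_a\nu_* & (a\ne *) & c=1,\\
\mu_o\nu_x\nu_y & ((x,y)\in P) & c=1,\\
\mu_o\mu_x\nu_x & (x\in V) & c=1,\\
\mu_x\nu_x\nu_o & (x\in V) & c=1,\\
\mu_x\mu_y\mu_z\nu_o & ((x,y,z)\in T) & c=4.
\end{array}
\]
They are square-free, and none divides another. For all $\mu,\nu$, the value $f(\mu,\nu)$ is given by \eqref{eq:sampler} with $c(w)/n!$ in place of $s(w)$, where $c(w)=0$ if $w$ is not an ordering of a listed monomial.

First, we compute $(1-1/N)f$ for $N\ge2$. Let $d(x)$ be the proportion of the integers below $N$ that belong to $x$. Let $g(o,x)=g(x,o)=d(x)$ and $g(x,x)=1-d(x)$, and let $g$ vanish elsewhere. The sampler draws $a$ from $\mu$ and then $b$ from $\nu$. Next, with probability $g(a,b)$ it draws once from $\nu$, and otherwise it draws twice from $\mu$. It stops as soon as the values drawn form a listed monomial, and fails if this never happens. Summed over the orderings, the probabilities of stopping at the six kinds of monomials are
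\[
1,\quad1,\quad d(x)+d(y),\quad1,\quad1,\quad 2\bigl(3-d(x)-d(y)-d(z)\bigr).
\]
Call this number $c_N$. In each case $c_N\ge(1-1/N)c$. On stopping, the sampler returns with probability $(1-1/N)c/c_N$. The symmetrisation of its function $s$ is then $(1-1/N)c(w)/n!$, so it computes $(1-1/N)f$. Hence $f\le1$, and failing with a suitable extra probability gives any $\lambda<1$.

Now assume that a sampler computes $f$. The coefficient of $\mu_*$ forces its first action to be a draw from $\mu$, almost surely. For each $a\ne*$, the coefficient of $\mu_a\nu_*$ then forces its action after $a$ to be a draw from $\nu$, almost surely. Let $g(a,b)$ be the probability that its action after $a,b$ is a draw from $\nu$. This function is Borel, and the remaining four kinds of monomials give
\begin{align*}
1&\le g(o,x)+g(o,y)&&\text{on }P,\\
1&\le (1-g(o,x))+(1-g(x,x))&&\text{on }V,\\
1&\le g(x,x)+g(x,o)&&\text{on }V,\\
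4&\le 2\bigl(3-g(x,o)-g(y,o)-g(z,o)\bigr)&&\text{on }T.
\end{align*}
Let $G(x)=g(o,x)$. The two middle lines give $G(x)\le g(x,o)$. Therefore
\begin{align*}
G(x)+G(y)&\ge1\quad\text{on }P,\\
G(x)+G(y)+G(z)&\le1\quad\text{on }T.
\end{align*}
Let $x$ be infinite and co-infinite, and let $x'$ differ from $x$ at one integer. Then $(x',x^c)\in P$ and $(x,x^c,\emptyset)\in T$, so $G(x')\ge1-G(x^c)\ge G(x)$. By symmetry, $G(x')=G(x)$.

A Borel subset of $V$ that is invariant under finite changes is meagre or comeagre \cite[Theorem 8.47]{kechris}. Apply this to the sets of infinite, co-infinite $x$ with $G(x)<q$, for rational $q$. It follows that $G$ has a constant value $\gamma$ on a comeagre set $C$ of infinite sets. Complementation is a homeomorphism, so $C$ contains a set and its complement, and $2\gamma\ge1$. The three maps $\{0,1,2\}^\N\to V$ that give the colour classes are continuous and open, so the preimages of $C$ are comeagre. Thus $\N$ has a partition into three members of $C$, and $3\gamma\le1$. This is a contradiction.
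\end{proof}

\begin{corollary}\label{cor:nogo}
Let $X$ be a convex QBS whose points are maps $S(\R)^2\to[0,1]$ and whose tests include the evaluations. If $X$ contains all effective maps, then it contains a non-effective one.
\end{corollary}

\begin{proof}
The maps $h_n=2^{-n}f$ and $u_N=(1-2^{-N})f$ are points of $X$. For $1\le n\le N$, the point $h_n$ is the scalar multiple $2^{-n}(1-2^{-N})^{-1}u_N$ computed in $X$, since the two have the same evaluations. Hence $\sum_{n=1}^N\eta h_n=\eta u_N\le1$ for every test $\eta$. So $\sum_{n\ge1}h_n$ exists in $X$, and its evaluations are those of $f$.
\end{proof}

The conclusion also holds for any set of maps that contains the pointwise supremum of the chain $(u_N)$ as soon as it contains the chain. This covers the function spaces of cone models \cite{cones,icones} and of $\omega$-QBSs \cite{omegaqbs}.

Two arguments are needed in Theorem \ref{thm:obstruction}. With one argument, effectivity can be read off from draws without replacement, by a form of the path counting used in sequential estimation \cite{gms}.

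\begin{proposition}\label{prop:urn}
A map $f:S(A)\to S(B)$ is effective if and only if $f(\mu)=\sum_n\int\varphi_n\,\dd\mu^{\otimes n}$ for symmetric kernels $\varphi_n:A^n\to S(B)$ such that, for all $N$ and all $a\in A^N$,
\[
u_N(a):=\sum_{J\subseteq\{1,\ldots,N\}}\binom{N}{|J|}^{-1}\varphi_{|J|}(a_J)(B)\le1.
\]
In particular, if $\lambda f$ is effective for all $\lambda<1$, then so is $f$.
\end{proposition}

\begin{proof}
For a sampler, $\sum_{n\le N}s(a_1,\ldots,a_n)(B)\le1$, because the corresponding sets of seeds are disjoint. Averaging over permutations gives $u_N\le1$, where $\varphi_n$ is the symmetrisation of $s$.

Conversely, let $Q_N(a)=1-u_N(a)+\varphi_N(a)(B)$. Then $Q_0=1$, and $Q_N(a)$ is the average of $1-u_{N-1}$ over the $N$ ways of deleting an entry of $a$. After drawing $a\in A^N$, our sampler returns according to $\varphi_N(a)/Q_N(a)$, and draws again with the remaining probability $(1-u_N(a))/Q_N(a)$. It fails if $Q_N(a)=0$, in which case both numerators vanish. By induction, the probability of reaching $a$ has symmetrisation $Q_N(a)$. So $s$ has symmetrisation $\varphi_N$.

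Finally, comparing coefficients at $\mu=\sum_i r_i\delta_{a_i}$ shows that $f$ determines the $\varphi_n$. Thus the kernels of $\lambda f$ are proportional to $\lambda$, and the inequalities pass to the limit.
\end{proof}

\section{Effective spaces}

In view of Corollary \ref{cor:nogo}, we use tests only to decide which processes have a well-defined behaviour. A behaviour will exist only if some process has it.

\subsection{Machines}

A \emph{message} is a real number or the symbol $\ok$. A \emph{session} is a dialogue in which a client asks questions and a server answers each one before the next is asked. The answer is $\ok$ if and only if the question is $\ok$, and this exchange ends the session. A machine is the server of one session, and the client of others, which are grouped into ports.

\begin{definition}
A \emph{machine} has finitely many \emph{ports}, each declared \emph{linear} or \emph{shared}. It is a Borel map that sends a seed and the list of the messages received so far to one of the actions ``answer $m$'', ``ask $m$ in session $k$ of port $i$'' and ``fail''. It acts once each time it receives a message, the first of which is a question of its client. An action counts as failure unless it obeys the rules of sessions and the following ones:
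\begin{itemize}
\item the sessions of a port are begun in the order $k=1,2,\ldots$, and a linear port has at most one;
\item the machine answers $\ok$ only when all the sessions it has begun have ended, and each linear port has had its session.
\end{itemize}
A \emph{process} is a machine without ports. Its \emph{weight} is the probability that it answers when its first question is $\ok$. A machine with a single port, which is linear, is called \emph{linear}. A \emph{test} is a linear machine that fails unless its first question is $\ok$.
\end{definition}

Machines can be combined as follows.
\begin{itemize}
\item In $M[N_1,\ldots,N_n]$, each session of port $i$ of $M$ is served by a fresh copy of $N_i$ with an independent seed. The ports are those of the $N_i$, with sessions numbered in order of appearance. A port of $N_i$ stays linear when both it and port $i$ of $M$ are linear.
\item A linear port can be declared shared, shared ports can be merged, and unused shared ports can be added.
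\item If all the ports of $M$ are shared, then in $M^\infty$ each session of the first port is served by a fresh copy of $M$, recursively. Each of the other ports is merged across all copies.
\end{itemize}
The combination fails if one of the copies fails, or if they exchange infinitely many messages without an external action. This is a Borel condition, and each external action results from finitely many Borel steps, so we do obtain machines. For the same reason, these constructions preserve \emph{Borel families}, that is, machines that are jointly Borel in an additional parameter.

For a test $t$ and a process $p$, let $\pair tp$ be the weight of $t[p]$. We write $p\simeq p'$ if $\pair tp=\pair t{p'}$ for all $t$. A combination of machines runs as a tree of copies with independent seeds. Its weight does not depend on how this tree is bracketed, on how fresh seeds are allotted, or on the presence of copies that only relay messages. All the equivalences that we state without proof are instances of this observation. Examples are $M[N][p]\simeq M[N[p]]$ and
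\begin{equation}\label{eq:unfold}
M^\infty[\vec p\,]\simeq M[M^\infty[\vec p\,],\vec p\,].
\end{equation}

\subsection{Spaces and maps}

\begin{definition}
A relation $R$ on processes is \emph{closed} if there is a set $E$ of pairs of tests such that $p\,R\,p'$ if and only if $\pair tp=\pair{t'}{p'}$ for all $(t,t')\in E$. An \emph{effective space}, or simply \emph{space}, is a closed partial equivalence relation $X$ on processes. Its \emph{points} are its equivalence classes, and they form the set $|X|$.
\end{definition}

Closed relations are invariant under $\simeq$ and stable under intersections. For any relation $R$, let $R^\circ$ be the set of pairs $(t,t')$ whose equation holds on $R$. It defines the least closed relation containing $R$, the \emph{closure} of $R$.

\begin{fact}\label{fact:closed}
\begin{enumerate}
\item If $R$ is closed and $M,M'$ are linear machines, then $\{(p,p');\ M[p]\,R\,M'[p']\}$ is closed.
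\item If $R$ is symmetric and $p\,R\,p'$ implies $p\,R\,p$, then $R^\circ$ and the closure of $R$ are partial equivalence relations.
\end{enumerate}
\end{fact}

\begin{proof}
For the first point, use the pairs $(t[M],t'[M'])$. For the second, $R^\circ$ is clearly symmetric. If $t\,R^\circ\,t'\,R^\circ\,t''$ and $p\,R\,p'$, then $\pair tp=\pair{t'}p=\pair{t''}{p'}$, so it is transitive. The same argument with tests and processes exchanged applies to the closure.
\end{proof}

\begin{definition}
A machine $M$ \emph{tracks} a map $f:|X_1|\times\cdots\times|X_n|\to|Y|$ if $M[p_1,\ldots,p_n]\in f(x_1,\ldots,x_n)$ whenever $p_i\in x_i$ for all $i$. The map $f$ is \emph{realisable} if some machine tracks it. It is \emph{multilinear} (\emph{linear} if $n=1$) if some machine whose ports are all linear tracks it.
\end{definition}

Both classes are closed under composition. We denote by $\Eff$ the category of spaces and linear maps. Its morphisms are functions: the tracking machine is not part of the data.

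The space $\W$ relates processes that have the same weight, so $|\W|=[0,1]$. A \emph{linear test} on $X$ is a linear map $\eta:X\to\W$. It is always tracked by a test, and $t\,X^\circ\,t'$ holds exactly when $t$ and $t'$ track the same linear test. Since $X$ is defined by the equations in $X^\circ$, we obtain our main tool for constructing points.

\begin{fact}\label{fact:point}
Linear tests separate the points of $X$. Moreover, let $p$ be a process and $\varphi$ a function on linear tests such that $\pair tp=\varphi(\eta)$ whenever the test $t$ tracks $\eta$. Then $p$ belongs to a point $x$, and $\eta x=\varphi(\eta)$ for all $\eta$.
\end{fact}

We write $x\le y$ if $\eta x\le\eta y$ for all $\eta$. A sum or a supremum of points is called \emph{testwise} if it holds after applying any linear test. The process that always fails gives a least point $0$.

We make $|X|$ into a QBS, whose paths are the maps $r\mapsto x_r$ for which there is a Borel family of processes $p_r\in x_r$. Realisable maps are then measurable.

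\begin{proposition}\label{prop:integral}
There is a unique measurable map $\E:S(|X|)\to|X|$ such that $\eta\,\E(\mu)=\int\eta x\,\mu(\dd x)$ for all $\eta$. Multilinear maps commute with these integrals in each argument.
\end{proposition}

\begin{proof}
A path $(\mu_r)$ in $S(|X|)$ is given by a kernel $(\kappa_r)$ and a Borel family $(p_s)$, in which we use the failing process for $*$. Let $q_r$ draw $s$ from $\kappa_r$ with one half of its seed and then behave as $p_s$. This is a Borel family. If $t$ tracks $\eta$, then
\[\textstyle\pair t{q_r}=\int\pair t{p_s}\,\kappa_r(\dd s)=\int\eta x\,\mu_r(\dd x),\]
and Fact \ref{fact:point} applies. If $f$ is multilinear, then $\eta\circ f$ is a linear test in each argument, which gives the last claim.
\end{proof}

In particular, points have combinations $\sum_i r_ix_i$ whenever $r_i\ge0$ and $\sum_i r_i\le1$.

\begin{definition}[Data types]
Let $A\subseteq\R$ be Borel. The \emph{law} of a process $p$ on $A$ gives each Borel set $U\subseteq A$ the probability that $p$ answers the question $0$ with an element of $U$, and then answers the question $\ok$. The space $\emb A$ relates the processes that have the same law on $A$.
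\end{definition}

Each $\mu\in S(A)$ is the law of a process $p_\mu$ that answers $0$ with a sample of $\mu$, then answers $\ok$, and fails on any other sequence of questions. By the randomisation lemma, it can be chosen Borel in $\mu$. So $|\emb A|=S(A)$ as QBSs.

\begin{proposition}\label{prop:data}
\begin{enumerate}
\item A map from $\emb{A_1},\ldots,\emb{A_k}$ to $\emb B$ is realisable if and only if it is effective.
\item Restriction to Dirac measures is a bijection from the multilinear maps $\emb{A_1},\ldots,\emb{A_k}\to Y$ to the measurable maps $A_1\times\cdots\times A_k\to|Y|$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M$ tracks $f$, a sampler can simulate the dialogue $0,\ok$ with $M[p_{\mu_1},\ldots,p_{\mu_k}]$, drawing a value whenever $M$ begins a session with the question $0$. It computes $f$. Conversely, a machine can run a sampler. It performs each draw by a complete session $0,\ok$, and fails if the answer is outside $A_i$.

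A measurable map $h:\prod_iA_i\to|Y|$ is given by a Borel family $(q_a)$. The machine that draws one $a_i$ from each port and then behaves as $q_a$ tracks $\vec\mu\mapsto\int h\,\dd(\mu_1\otimes\cdots\otimes\mu_k)$. This multilinear extension of $h$ is unique by Proposition \ref{prop:integral}, since $\mu=\int\delta_a\,\mu(\dd a)$.
\end{proof}

Thus the linear maps between data types are the sub-probability kernels.

\section{Multiplicative connectives}

Fix a Borel injective coding $\code{-}$ of messages and actions by real numbers. Let $M$ be a machine whose last port is linear. The machine $\Lambda M$ has the other ports of $M$, and simulates $M$. Each message that $M$ should receive from its client or its last port is received in coded form, as a question. Each action of $M$ towards these two is sent in coded form, as an answer. The machine $\Lambda M$ answers $\ok$ only after $M$ has done so, and it fails on any question that does not fit the simulated dialogue.

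Conversely, the machine $\ev$ has two linear ports. It passes each message from its client or its second port, in coded form, to its first port, and performs the action coded by the answer. Before answering $\ok$, it ends the session on its first port. We have
\begin{equation}\label{eq:beta}
\ev[(\Lambda M)[\vec p\,],q]\simeq M[\vec p,q].
\end{equation}

\begin{definition}
The space $X\multimap Y$ relates $g$ and $g'$ if $\ev[g,p]\;Y\;\ev[g',p']$ whenever $p\,X\,p'$. We let $X^\bot=X\multimap\W$ and $X\otimes Y=(X\multimap Y^\bot)^\bot$.
\end{definition}

The relation $X\multimap Y$ is closed by Fact \ref{fact:closed}. By \eqref{eq:beta}, its points are the linear maps from $X$ to $Y$. Application is tracked by $\ev$, and $\Lambda$ curries a linear argument without changing the kinds of the other ports. Hence every linear $\lambda$-term defines a multilinear map, tracked by a machine that does not depend on the spaces involved.

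By Proposition \ref{prop:integral}, the pair $(|X|,|X^\bot|)$ satisfies all the axioms of a convex QBS except those about bounded sums.

\begin{lemma}\label{lem:rev}
The linear map $x\mapsto(\eta\mapsto\eta x)$ is an isomorphism from $X$ to $X^{\bot\bot}$.
\end{lemma}

\begin{proof}
We construct a linear machine $\mathrm{Rev}$ such that, for all processes $g$ and all tests $t$,
\begin{equation}\label{eq:rev}
\pair t{\mathrm{Rev}[g]}=\text{the weight of }\ev[g,\Lambda t].
\end{equation}
A successful run of $t$ consists of a single session $q_1,a_1,\ldots,q_n,a_n,\ok,\ok$ on its port. The complete sessions of $\Lambda t$ are the coded forms of these runs:
\[
\begin{array}{l|l}
\text{question}&\text{answer}\\ \hline
\code{\ok}&\code{\text{ask }q_1}\\
\code{a_1}&\code{\text{ask }q_2}\\
\ \vdots&\ \vdots\\
\code{a_n}&\code{\text{ask }\ok}\\
\code{\ok}&\code{\text{answer }\ok}\\
\ok&\ok
\end{array}
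\]
The process $\mathrm{Rev}[g]$ runs $U=\ev[g,-]$ and plays the right column against it. On being first questioned, it asks $\ok$ to $U$ and checks that the first question of $U$ is $\code\ok$. For each question $q$ of its own client, including the first, it replies $\code{\text{ask }q}$ to $U$, and checks that the next question of $U$ is $\code a$ for a legal answer $a$ to $q$. If $q\ne\ok$, it answers $a$. If $q=\ok$, it completes the table, waits for $U$ to answer $\ok$, and then answers $\ok$. It fails whenever $U$ departs from this pattern.

Fix the seeds of $t$ and $g$. Each side of \eqref{eq:rev} succeeds exactly when there is a sequence $q_1,a_1,\ldots,q_n,a_n$ on which $t$ succeeds and on whose coded form $U$ succeeds. This proves \eqref{eq:rev}.

Now let $g\in\Phi\in|X^{\bot\bot}|$. If $t$ tracks $\eta$, then $\Lambda t\in\eta$, so $\pair t{\mathrm{Rev}[g]}=\Phi(\eta)$. By Fact \ref{fact:point}, $\mathrm{Rev}[g]$ belongs to the unique $x$ such that $\eta x=\Phi(\eta)$ for all $\eta$. So $\mathrm{Rev}$ tracks the inverse.
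\end{proof}

\begin{theorem}\label{thm:star}
The category $\Eff$ is $*$-autonomous, with tensor product $\otimes$ and with $\W$ as unit and dualising object.
\end{theorem}

\begin{proof}
Let $x\otimes y=(b\mapsto b(x)(y))$, and let $\Gamma$ be a list of spaces. We claim that composing with this bilinear map is a bijection from the multilinear maps $\Gamma,X\otimes Y\to Z$ to the multilinear maps $\Gamma,X,Y\to Z$. By Lemma \ref{lem:rev} and currying, we may add $Z^\bot$ to $\Gamma$ and replace $Z$ with $\W$. The two sets are then the multilinear maps from $\Gamma$ to $(X\multimap Y^\bot)^{\bot\bot}$ and to $X\multimap Y^\bot$, and our operation is inverse to the bijection given by Lemma \ref{lem:rev}.

Similarly, $f\mapsto f(-,1)$ is a bijection from the multilinear maps $\Gamma,\W\to Z$ to the multilinear maps $\Gamma\to Z$. Indeed $f(-,r)=rf(-,1)$ by Proposition \ref{prop:integral}, and $(r,z)\mapsto rz$ is tracked by the machine that asks $\ok$ on its first port and then relays to its second.

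So the symmetric multicategory of multilinear maps is representable, and $\Eff$ is symmetric monoidal \cite[Section 3.3]{leinster}. It is closed by currying, and $\W$ is dualising by Lemma \ref{lem:rev}.
\end{proof}

The map $(u,v,w)\mapsto(u\otimes v)(w)$ is given by the linear term $\lambda b.\,w(\lambda x.\lambda y.\,b(ux)(vy))$. It is therefore tracked, for all spaces at once, by a machine $\mathrm{Tens}$ with three linear ports. Proposition \ref{prop:data} and the Yoneda lemma give $\emb A\otimes\emb B\cong\emb{A\times B}$.

An inclusion of relations $X\subseteq X'$ induces a linear map $j:X\to X'$, not necessarily injective, tracked by the machine that relays messages. The space $X\multimap Y$ grows when $X$ shrinks or $Y$ grows. Hence $X\otimes X\subseteq X'\otimes X'$. This inclusion induces $j\otimes j$, since the two maps agree on points of the form $x\otimes y$.

\section{Additive connectives}

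For $i\in\N$, let $\pr_i$ be the linear machine that first asks $i$, discards the answer, and then relays messages. Given $I\subseteq\N$ and machines $(M_i)_{i\in I}$ with the same ports, let $\langle M_i\rangle_{i\in I}$ be the machine that answers a first question $i\in I$ with $0$ and then behaves as $M_i$. It fails on any other first question. We have $\pr_j[\langle M_i\rangle_i[\vec p\,]]\simeq M_j[\vec p\,]$.

\begin{fact}
Let $\bigwith_{i\in I}X_i$ relate $p$ and $p'$ if $\pr_i[p]\;X_i\;\pr_i[p']$ for all $i$. This is a cartesian product in $\Eff$, and $\bigoplus_iX_i=(\bigwith_iX_i^\bot)^\bot$ is a coproduct.
\end{fact}

\begin{proof}
The relation is closed by Fact \ref{fact:closed}. By the equivalence above, its points are the families of points, and tuples of linear maps are linear. The coproduct is obtained by duality.
\end{proof}

In the same way, tuples of realisable maps are realisable.

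\section{Symmetric maps and power series}

\begin{theorem}\label{thm:series}
For each realisable map $f:X\to Y$, there is a unique family of symmetric $n$-linear maps $\partial_nf$ from $X,\ldots,X$ to $Y$ such that, testwise,
\[f(x)=\sum_{n\in\N}\partial_nf(x,\ldots,x).\]
In particular, $f$ is monotone.
\end{theorem}

\begin{proof}
Let $M$ track $f$, with a shared port. Let $M_n$ be the machine with $n$ linear ports that picks a uniform permutation $\sigma$ and runs $M$, sending the $k$-th session to port $\sigma(k)$. It fails if $M$ begins more than $n$ sessions, or answers $\ok$ after fewer than $n$.

Let $p_i\in x_i$ for $1\le i\le n$, and let $t$ track $\eta\in|Y^\bot|$. Apply $M$ to the process that behaves as $p_i$ with probability $r_i$ and fails with the remaining probability. Classify the successful runs by the number $m$ of sessions and by the choice made in each. This gives
\[
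\eta f\Bigl(\sum_i r_ix_i\Bigr)=\sum_{m,j}r_{j_1}\cdots r_{j_m}\pair t{M_m[p_{j_1},\ldots,p_{j_m}]},
\]
where $j$ ranges over $\{1,\ldots,n\}^m$. The coefficient of $r_1\cdots r_n$ is $n!\,\pair t{M_n[p_1,\ldots,p_n]}$, so this number depends only on $\eta$ and the $x_i$. By Fact \ref{fact:point}, $M_n$ tracks a symmetric $n$-linear map $\partial_nf$. Taking a single $p_i$ with $r_i=1$ gives the expansion. The same comparison of coefficients gives uniqueness. Finally, $\eta\circ\partial_nf$ is a linear test in each argument, so it is monotone.
\end{proof}

\section{The exponential modalities}

In \cite{geoffroy}, the exponential is a limit of symmetric tensors, and its universal property rests on bounded sums. We start instead from the unfolding of $\oc X$ into $\W\with X\with(\oc X\otimes\oc X)$, which goes back to Girard and Lafont \cite{girardlafont}, and take the largest space on which it yields a comonoid. The modality $\wn$ is then defined by duality.

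\subsection{Defining $\oc X$}

Fix a space $X$. All comonoids are commutative, with counit $\varepsilon$ and comultiplication $\Delta$. We write composition of linear maps by juxtaposition.

\begin{definition}
A space $K$ is \emph{good} if $\pr_0$, $\pr_1$ and $\pr_2$ track maps $\varepsilon:K\to\W$, $\der:K\to X$ and $\Delta:K\to K\otimes K$, and $(K,\varepsilon,\Delta)$ is a comonoid.
\end{definition}

\begin{lemma}\label{lem:good}
Let the space $K$ be the closure of a relation $R$. Assume that $\pr_0,\pr_1,\pr_2$ send the pairs in $R$ to pairs in $\W$, $X$ and $K\otimes K$ respectively. Then they track maps $\varepsilon,\der,\Delta$ on $K$.

Assume also that there are comonoids $C_j$ and linear maps $u_j:C_j\to K$ commuting with $\varepsilon$ and $\Delta$, whose images cover the points of all the processes that occur in $R$. Then $K$ is good.
\end{lemma}

\begin{proof}
The first claim follows from Fact \ref{fact:closed}. So does the following: two linear maps out of $K$ that agree on the points of the processes occurring in $R$ are equal. Each comonoid law is an equation between two linear maps out of $K$, and it holds after composition with every $u_j$.
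\end{proof}

The closure of the union of all good spaces is a space, by Fact \ref{fact:closed}. It is good by Lemma \ref{lem:good}, applied to the maps induced by the inclusions. We define $\oc X$ to be this \emph{largest good space}. Note that $X\subseteq X'$ implies $\oc X\subseteq\oc X'$. Maximality gives a principle of coinduction.

\begin{lemma}\label{lem:coind}
Let $g_j,h_j:C_j\to\oc X$ be a family of pairs of linear maps such that $\varepsilon g_j=\varepsilon h_j$ and $\der\,g_j=\der\,h_j$. Assume that every linear map $q$ out of $\oc X$ with $qg_j=qh_j$ for all $j$ satisfies $(q\otimes q)\Delta g_j=(q\otimes q)\Delta h_j$ for all $j$. Then $g_j=h_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $G_j,H_j$ track $g_j,h_j$. Add to the relation $\oc X$ the pairs $(G_j[c],H_j[c'])$ with $c\;C_j\;c'$, and their converses. Call the result $R$, and let $K$ be its closure, which is a space by Fact \ref{fact:closed}. The inclusion induces $q:\oc X\to K$, with $qg_j=qh_j$. On $\oc X$, the machines $\pr_0,\pr_1,\pr_2$ track $\varepsilon$, $\der$ and $(q\otimes q)\Delta$. By hypothesis, they send the new pairs to related processes too. Lemma \ref{lem:good}, applied to $q$, shows that $K$ is good. So $K=\oc X$, and $q$ is the identity.
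\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:free}
For each comonoid $C$ and each linear map $f:C\to X$, there is a unique morphism of comonoids $f^\sharp:C\to\oc X$ such that $\der\,f^\sharp=f$. Moreover, $f\mapsto f^\sharp$ is a realisable map from $C\multimap X$ to $C\multimap\oc X$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:coind}, since a morphism of comonoids $u$ satisfies $(q\otimes q)\Delta u=(qu\otimes qu)\Delta$.

Let $E$ and $D$ be linear machines tracking the counit and comultiplication of $C$. Consider the machine
\[\bigl\langle E[c],\ \ev[g,c],\ \mathrm{Tens}[h,h,D[c]]\bigr\rangle,\]
whose ports are named $h,g$ (shared) and $c$ (linear), in this order. Let $M$ be the result of applying $\Lambda$ to it. Given a process $g\in f$, let $h=M^\infty[g]$ and $H=\ev[h,-]$. By \eqref{eq:unfold} and \eqref{eq:beta}, for all processes $c$,
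\begin{gather*}
\pr_0[H[c]]\simeq E[c],\qquad\pr_1[H[c]]\simeq\ev[g,c],\\
\pr_2[H[c]]\simeq\mathrm{Tens}[h,h,D[c]].
\end{gather*}
Let $K$ be the closure of $\{(H[c],H[c']);\ c\;C\;c'\}$. Then $H$ tracks a linear map $u:C\to K$, and $h\in u$. By the three equivalences and Lemma \ref{lem:good}, the machines $\pr_i$ track maps on $K$ such that $\varepsilon u=\varepsilon$, $\der\,u=f$ and $\Delta u=(u\otimes u)\Delta$, and $K$ is good. So $K\subseteq\oc X$, and $H$ tracks the required morphism $f^\sharp$. Since this holds for all $f$ and all $g\in f$, the machine $M^\infty$ tracks $f\mapsto f^\sharp$.
\end{proof}

By Lafont's theorem \cite[Section 7.2]{mellies09}, a $*$-autonomous category with products and this universal property is a model of classical linear logic. The comonad acts by $\oc f=(f\,\der)^\sharp$, and the Kleisli composite of $f$ and $g$ is $gf^\sharp$. The Kleisli category is cartesian closed, with product $\with$ and function space $X\Rightarrow Y=\oc X\multimap Y$.

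\section{Analytic maps}

It remains to show that the morphisms of the Kleisli category are functions.

\begin{definition}
Regard $\W$ as the trivial comonoid. For $x\in|X|$, let $\nabla x=(r\mapsto rx)^\sharp(1)\in|\oc X|$. A map $f:|X|\to|Y|$ is \emph{analytic} if $f=f_!\circ\nabla$ for some linear map $f_!:\oc X\to Y$.
\end{definition}

By Theorem \ref{thm:free}, $\nabla$ is realisable, and hence so are all analytic maps. We have $\varepsilon\nabla x=1$, $\der\nabla x=x$ and $\Delta\nabla x=\nabla x\otimes\nabla x$.

\begin{theorem}\label{thm:unique}
An analytic map $f$ determines $f_!$.
\end{theorem}

\begin{proof}
We decompose the identity of $\oc X$ into homogeneous parts, as is done for other models in \cite{geoffroy,gtw}. Here the decomposition will come from coinduction. Call a sequence of linear maps $D_n:\oc X\to\oc X$ a \emph{grading} if
\begin{itemize}
\item $\varepsilon D_0=\varepsilon$, and $\varepsilon D_n=0$ for $n\ne0$,
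\item $\der\,D_1=\der$, and $\der\,D_n=0$ for $n\ne1$,
\item $\zeta\Delta D_n=\sum_{a+b=n}\zeta(D_a\otimes D_b)\Delta$ for all $n$ and all linear tests $\zeta$ on $\oc X\otimes\oc X$.
\end{itemize}
There is at most one grading: apply Lemma \ref{lem:coind}, checking its last hypothesis with tests of the form $\zeta=\xi(q\otimes q)$. We exhibit two.

The map $r\mapsto(r\,\der)^\sharp$ from $\W$ to $\oc X\multimap\oc X$ is realisable. By Theorem \ref{thm:series}, there are linear maps $D_n$ such that $(r\,\der)^\sharp=\sum_nr^nD_n$ testwise. The map $u=(r\,\der)^\sharp$ satisfies $\varepsilon u=\varepsilon$, $\der\,u=r\,\der$ and $\Delta u=(u\otimes u)\Delta$. As $\otimes$ is bilinear on maps, comparing coefficients shows that $(D_n)$ is a grading. For $r=1$, we get $\id=\sum_nD_n$ testwise.

Next, let $s_n:X^{\otimes n}\to\oc X$ be the linear map that corresponds to $\partial_n\nabla$. Let $\pi_n:\oc X\to X^{\otimes n}$ be the $n$-fold comultiplication followed by $\der^{\otimes n}$. We claim that $(s_n\pi_n)$ is a grading. The first two conditions follow from $\varepsilon\nabla x=1$, $\der\nabla x=x$ and the uniqueness in Theorem \ref{thm:series}. For the third, expand both sides of $\zeta\Delta\nabla x=\zeta(\nabla x\otimes\nabla x)$ at $x=\sum_{i=1}^nr_ix_i$, and compare the coefficients of $r_1\cdots r_n$. This gives
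\[
n!\,\zeta\Delta s_n=\sum_{a+b=n}\sum_\sigma\zeta(s_a\otimes s_b)\sigma
\]
on all points $x_1\otimes\cdots\otimes x_n$, where $\sigma$ ranges over the permutations of the factors. After division by $(n+1)!$, both sides are linear tests, so the equation holds on all of $X^{\otimes n}$. Compose it with $\pi_n$. The comonoid laws give $\sigma\pi_n=\pi_n=(\pi_a\otimes\pi_b)\Delta$, and the third condition follows.

Therefore $D_n=s_n\pi_n$, and $f_!(k)=\sum_nf_!s_n\pi_n(k)$ testwise for all $k\in|\oc X|$. The map $f_!s_n$ corresponds to $\partial_nf$, so it is determined by $f$.
\end{proof}

The uniqueness in Theorem \ref{thm:free} gives $(f_!)^\sharp\nabla x=\nabla f(x)$. So Kleisli composition is composition of functions, and spaces and analytic maps form a cartesian closed category. We identify $|X\Rightarrow Y|$ with the set of analytic maps.

\section{Least fixed points}

Increasing sequences need not have testwise suprema. Those that come from iteration do, because a single machine follows the whole sequence.

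\begin{theorem}\label{thm:fix}
Every realisable map $f:X\to X$, and in particular every analytic one, has a least fixed point $\fix(f)$. It is the testwise supremum of the increasing sequence $(f^n(0))_n$. The map $\fix$ from $X\Rightarrow X$ to $X$ is analytic.
\end{theorem}

\begin{proof}
Let $M$ track $f$, with a shared port, and let $t$ track $\eta$. Replacing the copies at depth $n$ in $M^\infty$ with the failing process gives a process in $f^n(0)$. A successful run of $t[M^\infty]$ involves finitely many copies, so $\pair t{M^\infty}=\sup_n\eta f^n(0)$. By Fact \ref{fact:point}, $M^\infty$ belongs to a point that is the testwise supremum. This point is fixed by \eqref{eq:unfold}, and it is the least fixed point since $f$ is monotone.

Let $Z=(X\Rightarrow X)\Rightarrow X$, and let $\mathrm{app}:\oc((X\Rightarrow X)\with X)\to X$ be the evaluation morphism of the Kleisli category. By Theorem \ref{thm:free}, the map $\Theta:Z\to Z$ given by $\Theta(\Phi)_!=\mathrm{app}\,\langle\der,\Phi_!\rangle^\sharp$ is realisable. It satisfies $\Theta(\Phi)(f)=f(\Phi(f))$, so $\Theta^n(0)(f)=f^n(0)$. Each map $\Phi\mapsto\eta\,\Phi(f)$ is a linear test on $Z$. Hence the least fixed point of $\Theta$, which is a point of $Z$, is the map $\fix$.
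\end{proof}

\section{Recursive types}

Geoffroy also asks whether his model has inductive and coinductive types. Ours does, by an adaptation of the method of minimal invariants of Freyd and Pitts \cite{freyd,pitts}.

Let $F$ be an expression built from one variable and constant spaces with $\multimap$, countable $\with$ and $\oc$. This includes all the connectives of linear logic. Separating the negative and positive occurrences of the variable gives a functor $F:\Eff^{\mathrm{op}}\times\Eff\to\Eff$. Let $G$ be the endofunctor $(X,Y)\mapsto(F(Y,X),F(X,Y))$ of $\Eff^{\mathrm{op}}\times\Eff$.

\begin{theorem}\label{thm:rec}
The functor $G$ has an initial algebra whose inverse is a final coalgebra. Its two components are isomorphic, which gives a canonical solution of $X\cong F(X,X)$. If the variable occurs only positively, this solution is both the initial algebra and the final coalgebra of $F$.
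\end{theorem}

\begin{proof}
By induction on $F$, the space $F(X,Y)$ decreases with $X$ and increases with $Y$ for inclusion. Spaces form a complete lattice, so Tarski's theorem gives a pair $Z$ with $GZ=Z$.

Each hom-set of $\Eff^{\mathrm{op}}\times\Eff$ is the set of points of a product of two spaces of linear maps. By induction on $F$, using Theorem \ref{thm:free} for $\oc$, the action of $G$ on hom-sets is realisable. Composition in $\Eff$ is bilinear. So it absorbs $0$, and it preserves testwise suprema of increasing sequences in each argument, and hence in both at once.

Let $e:Z\to Z$ be the least fixed point of $h\mapsto Gh$. It is the supremum of the idempotents $e_n=G^n(0)$, so it is idempotent. Idempotents split in $\Eff$: if the linear machine $E$ tracks an idempotent on $X$, its fixed points form the space $\{(p,p')\in X;\ E[p]\;X\;p'\}$. So $e=ir$ for some $i:U\to Z$ and $r:Z\to U$ with $ri=\id$. Since $Ge=e$, the map $\theta=r\,(Gi):GU\to U$ has the inverse $(Gr)\,i$.

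Let $m_0=0$ and $m_{n+1}=\theta\,(Gm_n)\,\theta^{-1}$. By induction $m_n=re_ni$, so $\sup_nm_n=rei=\id$. Given an algebra $a:GY\to Y$, the morphisms of algebras $k:U\to Y$ are the fixed points of $k\mapsto a\,(Gk)\,\theta^{-1}$. One exists by Theorem \ref{thm:fix}. For any of them, $km_0=0$ and $km_{n+1}=a\,G(km_n)\,\theta^{-1}$, so $k=\sup_nkm_n$ is uniquely determined. Thus $\theta$ is initial, and dually $\theta^{-1}$ is final.

Exchanging the two components turns a final coalgebra of $G$ into an initial algebra, so the components of $U$ are isomorphic. In the positive case $G=F^{\mathrm{op}}\times F$, and we take the second component.
\end{proof}

\section{The probabilistic language}

We use the call-by-name language of \cite{geoffroy}. Its types are built from $\R$ with $\times$, $\to$ and $+$. Its terms are those of the $\lambda$-calculus with pairs, injections $L,R$ and pattern matching, together with:
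\begin{itemize}
\item recursion, $\fix x.\,t$;
\item a primitive $\kappa(t_1,\ldots,t_n)$ for each kernel $\kappa:\R^n\to S(\R)$;
\item a conditional that tests whether a real number is non-zero;
\item $\kw{eval}t\kw{as}x\kw{in}u$, which samples $t$ once and binds the result to $x$.
\end{itemize}
We take $\kw{eval}$ at type $\R$ as primitive. At products and sums, it abbreviates nested matches and evaluations.

The interpretation in effective spaces follows the same clauses as in convex QBSs. Types are interpreted by $\denot\R=\emb\R$, by $\with$, by $\Rightarrow$, and by $\denot{A+B}=\oc\denot A\oplus\oc\denot B$. An injection is $\nabla$ followed by a coprojection $L_1$ or $L_2$. Matching on a sum applies the linear map that sends $L_j\nabla x$ to the value of the $j$-th branch at $x$. Recursion is interpreted by $\fix$. Primitives, conditionals and $\kw{eval}$ integrate against the laws of their real arguments; for instance, $\kw{eval}$ gives $\int\denot u(\delta_a)\,\denot t(\dd a)$. The multilinear maps that this requires, such as the map $\emb\R\to\oc\emb\R$ that sends $\delta_a$ to $\nabla\delta_a$, exist by Proposition \ref{prop:data}. So terms denote analytic maps.

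To compare interpretations, let $\denot-$ and $\denot-'$ each be the interpretation in either of the two models. Call a relation between points \emph{admissible} if it is defined by a set of inequalities $\eta x\le\eta'x'$ between linear tests. We define an admissible relation $\sqsubseteq$ between $\denot A$ and $\denot A'$ as follows.
\begin{itemize}
\item At $\R$, it is the order on measures. At products, it is componentwise.
\item At function types, $g\sqsubseteq g'$ if $x\sqsubseteq x'$ implies $g(x)\sqsubseteq g'(x')$. This is admissible because each $g\mapsto\eta\,g(x)$ is a linear test.
\item At sums, it is the least admissible relation that contains $(L_j\nabla x,L_j\nabla x')$ whenever $x\sqsubseteq x'$.
\end{itemize}

\begin{lemma}\label{lem:logical}
For every term $t$, the maps $\denot t$ and $\denot t'$ send related environments to related points.
\end{lemma}

\begin{proof}
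We use induction on $t$. Variables, abstraction, application, pairs and injections are immediate from the definition. For matching on a sum, the preimage of an admissible relation under a pair of linear maps is admissible, and here it contains the generating pairs. For recursion, admissible relations contain $(0,0)$ and are closed under testwise suprema, and in both models $\fix$ is the testwise supremum of the iterates. For primitives, conditionals and $\kw{eval}$, if $\mu\le\mu'$ and $\eta x_a\le\eta'x'_a$ for all $a$, then $\int\eta x_a\,\mu(\dd a)\le\int\eta'x'_a\,\mu'(\dd a)$.
\end{proof}

\begin{theorem}\label{thm:main}
For a map $f:S(\R)^k\to S(\R)$, the following are equivalent:
\begin{enumerate}
\item $f$ is the denotation in convex QBSs of a term $x_1:\R,\ldots,x_k:\R\vdash t:\R$;
\item $f$ is the denotation of such a term in effective spaces;
\item $f$ is an analytic map of effective spaces from $\emb\R\with\cdots\with\emb\R$ to $\emb\R$;
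\item $f$ is effective.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:logical}, used in both directions, shows that such a term has the same denotation in the two models. So (1) and (2) are equivalent. Denotations are analytic, so (2) implies (3). Analytic maps and tupling are realisable, so (3) implies (4) by Proposition \ref{prop:data}.

Finally, take a sampler for $f$, and code its states (a seed and a list of values) by real numbers $z$. We use the following primitives. The constant $\kw{init}$ is the law of the initial state. The value $\kw{is}_i(z)$ is $1$ if the action in state $z$ is ``draw $i$'', and $0$ otherwise. The state $\kw{next}_i(z,a)$ is $z$ with $a$ appended as a draw from input $i$. The measure $\kw{out}(z)$ is $\delta_b$ if the action is ``return $b$'', and $0$ otherwise. Let
\begin{align*}
u={}&\kw{if}\ \kw{is}_1(z)\ \kw{then}\ g(\kw{next}_1(z,x_1))\ \kw{else}\ \cdots\\
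&\kw{if}\ \kw{is}_k(z)\ \kw{then}\ g(\kw{next}_k(z,x_k))\ \kw{else}\ \kw{out}(z),\\
t={}&(\fix g.\,\lambda s.\,\kw{eval}s\kw{as}z\kw{in}u)\ \kw{init}.
\end{align*}
By induction, the $n$-th iterate in this fixed point sends $\delta_z$ to the law of the value returned from state $z$ after fewer than $n$ draws. So $t$ denotes $f$, and (4) implies (2).
\end{proof}

Each data type $\emb A$ is a linear retract of $\emb\R$, so analytic and effective maps coincide between all data types, for any number of arguments. In particular, $4p_0p_1$ is not analytic, and neither is the polynomial of Theorem \ref{thm:obstruction}.

\begin{remark}\label{rem:sharp}
Definability in this language cannot be extended to all types. Let $c=\partial_1\nabla(\delta_0)\in|\oc\emb\R|$. Let $u$ and $v$ be the denotations of $\lambda x.\,\kw{eval}x\kw{as}y\kw{in}0$ and $\lambda x.\,0$, where $0$ is the real constant. Then $u\sqsubseteq v$, while $u_!(c)=\delta_0$ and $v_!(c)$ is the zero measure. By Lemma \ref{lem:logical}, the functional $g\mapsto g_!(c)$ of type $(\R\to\R)\to\R$ is not definable. Neither is the point $L_1c$ of type $\R+\R$, since matching on it would define that functional. The argument uses only the clauses of the interpretation and the presence of a positive multiple of $c$. So it applies to any model with these clauses in which the coefficients of power series are morphisms, even up to scaling.
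\end{remark}

\section{Conclusion}

Non-effective maps between data types can be removed without losing extensionality, classical duality, integration, the free exponential, power series or recursion. Closure under bounded sums has to go, and Theorem \ref{thm:obstruction} shows that this is a property of the programs themselves, independent of our construction.

Two questions remain. Our morphisms are defined by the existence of a machine, and Proposition \ref{prop:urn} describes the effective maps without machines only for one argument. For two arguments, Theorem \ref{thm:obstruction} rules out any description by non-strict linear inequalities, and we do not know what should replace them. It would also be interesting to find extensional primitives, presumably including the operators $\partial_n$, that make every point of every type definable. We have not proved full abstraction for any language.

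\begin{thebibliography}{99}

\bibitem{kozen} D. Kozen, ``Semantics of probabilistic programs,'' \emph{J. Comput. Syst. Sci.}, vol. 22, no. 3, 1981.

\bibitem{pcoh} V. Danos and T. Ehrhard, ``Probabilistic coherence spaces as a model of higher-order probabilistic computation,'' \emph{Inf. Comput.}, vol. 209, no. 6, 2011.

\bibitem{geoffroy} G. Geoffroy, ``Extensional denotational semantics of higher-order probabilistic programs, beyond the discrete case,'' arXiv:2104.06016, 2021.

\bibitem{icones} T. Ehrhard and G. Geoffroy, ``Integration in cones,'' \emph{Log. Methods Comput. Sci.}, vol. 21, no. 1, 2025.

\bibitem{gtw} G. Geoffroy, C. Tasson, and A. Walch, ``Characterization of free exponential by finitary approximants,'' arXiv:2612.05559, 2026.

\bibitem{hypercoh} T. Ehrhard, ``Hypercoherences: a strongly stable model of linear logic,'' \emph{Math. Struct. Comput. Sci.}, vol. 3, no. 4, 1993.

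\bibitem{oosten} J. van Oosten, ``A combinatory algebra for sequential functionals of finite type,'' in \emph{Models and Computability}. Cambridge University Press, 1999.

\bibitem{longley} J. Longley, ``The sequentially realizable functionals,'' \emph{Ann. Pure Appl. Logic}, vol. 117, 2002.

\bibitem{paquet} H. Paquet and G. Winskel, ``Continuous probability distributions in concurrent games,'' in \emph{MFPS}, 2018.

\bibitem{dlh} U. Dal Lago and N. Hoshino, ``The geometry of Bayesian programming,'' in \emph{LICS}, 2019.

\bibitem{seiller} T. Seiller, ``Zeta functions and the (linear) logic of Markov processes,'' \emph{Log. Methods Comput. Sci.}, vol. 20, no. 3, 2024.

\bibitem{abramsky} S. Abramsky, ``Process realizability,'' arXiv:1512.06233.

\bibitem{ludics} J.-Y. Girard, ``Locus solum: from the rules of logic to the logic of rules,'' \emph{Math. Struct. Comput. Sci.}, vol. 11, no. 3, 2001.

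\bibitem{mellies05} P.-A. Melli\`es, ``Sequential algorithms and strongly stable functions,'' \emph{Theor. Comput. Sci.}, vol. 343, 2005.

\bibitem{qbs} C. Heunen, O. Kammar, S. Staton, and H. Yang, ``A convenient category for higher-order probability theory,'' in \emph{LICS}, 2017.

\bibitem{kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{cones} T. Ehrhard, M. Pagani, and C. Tasson, ``Measurable cones and stable, measurable functions,'' in \emph{POPL}, 2018.

\bibitem{omegaqbs} M. V\'ak\'ar, O. Kammar, and S. Staton, ``A domain theory for statistical probabilistic programming,'' in \emph{POPL}, 2019.

\bibitem{gms} M. A. Girshick, F. Mosteller, and L. J. Savage, ``Unbiased estimates for certain binomial sampling problems with applications,'' \emph{Ann. Math. Statist.}, vol. 17, 1946.

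\bibitem{leinster} T. Leinster, \emph{Higher Operads, Higher Categories}. Cambridge University Press, 2004.

\bibitem{girardlafont} J.-Y. Girard and Y. Lafont, ``Linear logic and lazy computation,'' in \emph{TAPSOFT}, 1987.

\bibitem{mellies09} P.-A. Melli\`es, ``Categorical semantics of linear logic,'' \emph{Panoramas et Synth\`eses}, vol. 27, 2009.

\bibitem{freyd} P. Freyd, ``Recursive types reduced to inductive types,'' in \emph{LICS}, 1990.

\bibitem{pitts} A. M. Pitts, ``Relational properties of domains,'' \emph{Inf. Comput.}, vol. 127, no. 2, 1996.

\end{thebibliography}

\end{document}
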